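\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Kt}{\widetilde K}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\begin{center}
{\Large\bf The One-Loop Effective Lagrangian for the Seesaw Model
with up to Thirteen Heavy Neutrinos}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
At tree level, the dimension-5 and dimension-6 operators of the seesaw model
determine its parameters only if there are at most three heavy neutrinos.
It is shown that one-loop matching raises this number to thirteen, without
any operator of higher dimension. For three lepton generations and up to
thirteen heavy neutrinos, the effective Lagrangian generically fixes every
heavy mass, Yukawa coupling and $CP$-odd phase, including the phases of
leptogenesis, up to a finite ambiguity. The number is optimal. With fourteen
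or more heavy neutrinos, continuous families of inequivalent models have the
same $d\le6$ Lagrangian through one loop.
\end{abstract}

\section{Introduction}

The seesaw model \cite{seesaw} accounts for the small masses seen in neutrino
oscillations by coupling the lepton doublets of the Standard Model (SM) to
heavy Majorana singlets. Decays of the same singlets can produce the baryon
asymmetry of the universe \cite{fy}. If they are too heavy to be produced,
what can be learned about them is contained in the coefficients of an
effective Lagrangian. Their number $n'$ is not fixed by the gauge symmetry,
and it is often larger than three. The three-generation inverse seesaw, for
example, has six.

Broncano, Gavela and Jenkins \cite{BGJ} found that the $d=5$ operator of
Weinberg \cite{Weinberg} and one tree-level $d=6$ operator carry all the
parameters of the model when $n'\le3$. Explicit inversions were given in
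Refs.~\cite{BGJ2,Antusch}, and a formulation in terms of flavor invariants in
Ref.~\cite{YuZhou}. For $n'>3$ the two operators have too few parameters, and
Ref.~\cite{BGJ} concluded that operators with $d>6$ are then required.
Lu \cite{Lu} has recently followed that route, recovering the heavy masses
and residues from the tower of tree-level coefficients by Hankel matrix
methods; see also Ref.~\cite{Calisto}. The price is two further inverse
powers of the seesaw scale for every three additional singlets.

Loops are a different source of information. They have been used for
reconstruction in supersymmetric models \cite{DI}, where Davidson and Elmer
\cite{DE} also treated an inverse seesaw with four singlets. Without
supersymmetry, ratios of loop-induced rates fix the common mass of degenerate
singlets \cite{CDH}. The relevant penguin and box amplitudes have long been
known \cite{IP}, and the complete one-loop matching at $d\le6$ was carried
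out by Zhang and Zhou \cite{ZZ}; see also Refs.~\cite{CF,DLY}. To our
knowledge, it has not been determined how many singlets these coefficients
can resolve.

In this work we show that the answer is thirteen. A model with $n'=13$ has
55 moduli and 36 phases, and all of them are present at second order in the
inverse seesaw scale. At tree level they would require operators of dimension
at least 13. We first rederive, in a form suited to the problem, the few
matching coefficients that are needed. The new result is the count of
independent parameters which follows. Comparing numbers of parameters gives
only an upper bound on $n'$, so we prove that the bound is attained by
computing the rank of the matching map.

\section{Integrating out the heavy neutrinos at one loop}

We take three lepton generations and $n'$ singlets,
\begin{equation}
{\cal L}={\cal L}_{SM}+i\overline{N_R}\,\slashed\partial N_R
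-\Big(\overline{\ell}\,\widetilde\phi\,Y_\nu N_R
+\tfrac12\overline{N_R^{\,c}}\,M N_R+{\rm h.c.}\Big),
\end{equation}
in the basis where $M$ and the charged lepton Yukawa matrix $Y_e$ are diagonal
and positive. The SM parameters are denoted collectively by $g$. As in
nature, the eigenvalues of $Y_e$ and of the down quark matrix $Y_d$ are
non-zero and distinct. Let $y_i$ be the $i$-th column of $Y_\nu$ and $\mu$
the matching scale, and put
\begin{equation}
x_i=M_i^2,\quad L_i=\ln\frac{x_i}{\mu^2},\quad z_i=\frac{y_i}{\sqrt{M_i}},
\quad q_i=z_iz_i^T,\quad P_i=M_i\,z_i\bar z_i^T .
\end{equation}
A bar on a flavor vector or matrix means complex conjugation.

The singlets couple only to $\chi=\widetilde\phi^\dagger\ell=\phi^0\nu-\phi^+e$,
and the integral over them is Gaussian. It gives \cite{BGJ,Lu}
\begin{gather}
\delta{\cal L}=\overline\chi\,i\slashed\partial\,R(\partial^2)\chi
+\tfrac12\big[\,\overline{\chi^c}\,\bar S(\partial^2)\chi+{\rm h.c.}\big],
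\label{nonlocal}\\
R(t)=\sum_i\frac{P_i}{t+x_i},\qquad S(t)=\sum_i\frac{x_i\,q_i}{t+x_i},
\end{gather}
with $t=-p^2$ in momentum space. The tree-level coefficients are
$c^{d=5}=\bar C$ and $c^{d=6}=K$, where
\begin{equation}
C=S(0)=\sum_i q_i,\qquad K=R(0)=\sum_i\frac{P_i}{x_i}.
\end{equation}
Each further odd dimension adds one symmetric matrix (12 real numbers), and
each even dimension one Hermitian matrix (9 real numbers). The tree-level
Lagrangian with $d\le12$ thus depends on at most 84 numbers.

Loops probe the kernels at all $t>0$, through the integrals
\begin{align}
\Kt&=\int\frac{dt}{t}\,R=\sum_i\frac{L_i}{x_i}P_i, &
H&=\int dt\,R^2=\sum_{i,k}f_{ik}P_iP_k,\nonumber\\
G&=\int\frac{dt}{t}\,S\otimes\bar S=\sum_{i,k}h_{ik}\,q_i\otimes\bar q_k, &
W&=\int\frac{dt}{t}\,S\bar S,
\end{align}
and
\begin{align}
T_{\alpha\beta\gamma\delta}&=\int dt\,R_{\alpha\delta}R_{\gamma\beta}
-2G_{\alpha\gamma,\beta\delta},\label{T}\\
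J&=\int dt\,\big(S'\bar S-S\bar S'-t[R',R]\big)
=\sum_{i,k}j_{ik}\,q_i\bar q_k-\int dt\,t\,[R',R].
\end{align}
Here $R'=dR/dt$ and $S'=dS/dt$. The integrals with measure $dt/t$ are cut off
at $t_0\to0$, and the term proportional to $\ln(\mu^2/t_0)$ is dropped. This
differs from $\overline{\rm MS}$ only by constant multiples of $K$ or of
$C\otimes\bar C$. Partial fractions give
\begin{equation}
\begin{gathered}
f_{ik}=\frac{L_i-L_k}{x_i-x_k},\qquad
h_{ik}=\frac{x_iL_k-x_kL_i}{x_i-x_k},\\
j_{ik}=\frac{x_i+x_k}{x_i-x_k}-\frac{2x_ix_k(L_i-L_k)}{(x_i-x_k)^2},
\end{gathered}
\label{fhj}
\end{equation}
with $f_{ii}=1/x_i$, $h_{ii}=L_i-1$ and $j_{ii}=0$.

We use the non-redundant Warsaw basis \cite{Warsaw}, in particular
\begin{align}
{\cal O}_{\ell\ell}^{\alpha\beta\gamma\delta}
&=(\overline\ell_\alpha\gamma_\mu\ell_\beta)
(\overline\ell_\gamma\gamma^\mu\ell_\delta), &
{\cal O}_{\ell d}&=(\overline\ell\gamma_\mu\ell)(\overline d_R\gamma^\mu d_R),
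\nonumber\\
{\cal O}_{\phi\ell}^{(1)}
&=(\phi^\dagger i\overleftrightarrow D_{\!\mu}\phi)(\overline\ell\gamma^\mu\ell), &
{\cal O}_{e\phi}&=(\phi^\dagger\phi)(\overline\ell\phi\,e_R),
\end{align}
and the triplet partner ${\cal O}_{\phi\ell}^{(3)}$ of
${\cal O}_{\phi\ell}^{(1)}$. The tree-level operator has coefficient
$c^{d=6}=2(c^{(1)}_{\phi\ell}-c^{(3)}_{\phi\ell})$. The combination
$c^+=c^{(1)}_{\phi\ell}+c^{(3)}_{\phi\ell}$, which corrects the $Z$ couplings
of the charged leptons, starts at one loop.

Loops are counted by powers of $\kappa=1/16\pi^2$, and evaluated with
\begin{equation}
i\int\frac{d^4p}{(2\pi)^4}\frac{F(-p^2)}{p^2}=\kappa\int dt\,F(t).
\end{equation}
The sign $\simeq$ will mean equality at order $\kappa$ up to terms linear in
$K,\Kt$ or bilinear in $C,\bar C$, with coefficients depending only on $g$.
The full expressions are given in Ref.~\cite{ZZ}, but the values of these
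coefficients will not matter.

\subsection{Four-fermion operators}

In a constant background $\ell$, \eq{nonlocal} adds two blocks to the inverse
Higgs propagator. They are matrices in the $SU(2)$ indices $a,b$,
\[
{\cal A}^a{}_b=\overline\ell^{\,a}R\,\slashed p\,\ell_b,\qquad
{\cal B}_{ab}=\overline{\ell^c_a}\,\bar S\,\ell_b ,
\]
of which the first conserves the number of Higgs quanta and the second changes
it by two. The quartic term of the one-loop determinant is
\[
\frac\kappa2\int\frac{dt}{t}\,\tr({\cal A}^2+{\cal B}^\dagger{\cal B}).
\]
After angular averaging and a Fierz transformation,
\[
\tr{\cal A}^2=-\frac t4R_{\alpha\delta}R_{\gamma\beta}\,
{\cal O}_{\ell\ell}^{\alpha\beta\gamma\delta},\qquad
\tr{\cal B}^\dagger{\cal B}=\frac12S_{\alpha\gamma}\bar S_{\beta\delta}\,
{\cal O}_{\ell\ell}^{\alpha\beta\gamma\delta}.
\]
Therefore
\begin{equation}
c_{\ell\ell}\simeq-\frac\kappa8\,T .
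\label{cll}
\end{equation}

A constant background $d_R$ adds to ${\cal A}$ the term
${\cal D}=-\overline d_RY_d^\dagger Y_d\,\slashed p\,d_R/p^2$, through quark
doublet exchange. The cross term $\kappa\int(dt/t)\tr{\cal A}{\cal D}$ gives
\begin{equation}
c_{\ell d}=-\frac\kappa4\,(\Kt+{\rm const}\cdot K)\otimes Y_d^\dagger Y_d
+(\cdots)\otimes{\bf 1}.
\label{cld}
\end{equation}
The last term is the hypercharge penguin, which cancels in the difference
between two quark flavors.

\subsection{Lepton--Higgs operators}

Consider the amplitude for an incoming charged lepton of momentum $p_e$, with
$\phi^0$ and $\phi^{0*}$ bringing in momenta $k_1$ and $k_2$. The outgoing
lepton has momentum $p_e'=p_e+k_1+k_2$. In the loop with two kernels, a
$\phi^+$ joins the two external leptons and a light neutrino joins the two
external scalars:
\begin{equation}
\Gamma=-i\int\frac{d^4p_1}{(2\pi)^4}\frac1{(p_1-p_e)^2}
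\left[R_2R_1\,\slashed p_2\frac1{\slashed p_1+\slashed k_2}\slashed p_1
+S_2\bar S_1\frac1{\slashed p_1+\slashed k_1}\right].
\label{Gamma}
\end{equation}
Here $p_2=p_1+k_1+k_2$, $R_r=R(-p_r^2)$ and $S_r=S(-p_r^2)$. The part linear
in the external momenta is fixed by three configurations.
\begin{itemize}
\item For $k_1=k_2=0$ the bracket is $\slashed p_1(R^2-S\bar S/t)$. Expanding
the scalar propagator gives $-\frac\kappa2\slashed p_e(H-W)$.
\item For $p_e=0$ and $k_1=-k_2=k$, the linear term of the bracket averages
to $\slashed k\,(R^2-S\bar S/2t)$. This gives $-\kappa\slashed k\,(H-W/2)$.
\item For $k_1=k_2=-p_e=k$, put $p_1=p-k$ and $p_2=p+k$. Only the arguments
of the kernels contribute at first order, and the linear term of the bracket is
\[
-2(p\cdot k)\,\slashed p\,\big\{[R',R]+(S'\bar S-S\bar S')/p^2\big\}.
\]
This gives $\frac\kappa2\slashed k\,J$.
\end{itemize}
Together,
\begin{equation}
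\frac\Gamma\kappa\simeq-\frac{\slashed p_e+\slashed p_e'}4(H-W)
-\frac{\slashed k_1-\slashed k_2}2\Big(H-\frac W2\Big)
+\frac{\slashed k_1+\slashed k_2}4\,J .
\label{Gamma1}
\end{equation}
The coefficient of $\slashed k_1-\slashed k_2$ is $c^+$. The lepton equation
of motion turns the other two terms into the contribution
$-\frac\kappa4(H-W+J)Y_e$ to $c_{e\phi}$. There is also a diagram with an
external $e_R$. It is obtained from \eq{Gamma} at zero external momenta by
appending the factor $-Y_e/\slashed p_1$, and equals $\kappa(H-W)Y_e$. Hence
\begin{align}
c^+&\simeq\kappa\big(-\tfrac12H+\tfrac14W\big),\label{cplus}\\
c_{e\phi}&\simeq\kappa\big(\tfrac34(H-W)-\tfrac14J+\rho\,{\bf 1}\big)Y_e .
\label{cephi}
\end{align}
The number $\rho$ comes from purely scalar operators, through the Higgs
equation of motion.

\subsection{General Lagrangian}

We now check that nothing has been left out. The one-loop coefficients are
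obtained by expanding the one-light-particle-irreducible diagrams in the
external momenta and the Higgs mass, and then using the equations of motion.
Terms with $d\le5$, including wave function factors, only shift $g$,
$c^{d=5}$ and $c^{d=6}$. The diagrams contributing at $d=6$ are of three kinds.

\emph{A heavy propagator lies outside the loop.} It then ends on an external
$\chi$, which multiplies a gauge singlet fermionic operator of dimension at
most $7/2$. Up to conjugation, the only such operators are $\chi$,
$\slashed\partial\chi$ and $\widetilde\phi^\dagger\slashed D\ell$. The last
vanishes by the equation of motion, since $\widetilde\phi^\dagger\phi=0$.
These diagrams only shift $c^{d=6}$.

\emph{There is one heavy propagator, and it lies in the loop.} The kernel
must be $R$, because no $d=6$ operator changes lepton number by two. The
integral has a single mass scale, so the result is linear in $K$ and $\Kt$.

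\emph{There are two or more heavy propagators, all in the loop.} Each end of
each of them carries an external $\ell$ or $\phi$. Dimension and gauge
invariance leave the classes $\ell^4$, $\ell^2\phi^2D$, $\ell e_R\phi^3$ and
$\phi^4D^2$ for two propagators, and $\phi^6$ for three.
\begin{itemize}
\item The classes $\ell^4$ and $\ell e_R\phi^3$ were computed above.
\item The class $\ell^2\phi^2D$ has a singlet and a triplet operator for each
of the three momentum structures of \eq{Gamma1} \cite{Green}. That equation
gives the three sums of singlet and triplet coefficients. The difference for
$\slashed k_1-\slashed k_2$ shifts $c^{d=6}$. The other two differences
vanish by the equation of motion, because
$(\phi^\dagger\tau^I\phi)\tau^I\phi=(\phi^\dagger\phi)\phi$.
\item The class $\phi^4D^2$ has four real coefficients \cite{Green}. Those of
$|\phi^\dagger D\phi|^2$ and $|\phi|^2|D\phi|^2$ can be found with constant
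Higgs and gauge fields. The kernels then carry only the loop momentum, and
the result is a combination of $\Tr H$, $\Tr W$ and $\Tr C\bar C$.
\end{itemize}
We call the two remaining $\phi^4D^2$ coefficients and the $\phi^6$
coefficient $\kappa\xi_1$, $\kappa\xi_2$ and $\kappa\xi_3$. They are real
analytic functions of $Y_\nu$ and $M$ whose form is not needed.

Let $J_0$ be the traceless part of $J$, and define
\begin{equation}
\Phi=(C,K,\Kt,T,H,J_0),\qquad \Phi_+=(\Phi,\Tr J,\xi_1,\xi_2,\xi_3).
\end{equation}
The matrix $W$ is not independent, since
\begin{equation}
\sum_\gamma T_{\alpha\beta\gamma\gamma}=(H-2W)_{\alpha\beta}.
\label{contr}
\end{equation}
We have shown that the renormalizable couplings, $c^{d=5}$ and $c^{d=6}$ equal
$g$, $\bar C$ and $K$ up to ${\cal O}(\kappa)$, while every other $d=6$
coefficient has the form
\begin{equation}
\kappa\times(\mbox{a function of $g$ and $\Phi_+$})+{\cal O}(\kappa^2).
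\label{rest}
\end{equation}

Conversely, $\Phi$ can be read off the effective Lagrangian, with each
coefficient taken at its leading order. The tree-level operators give $C$ and
$K$. Then \eq{cld} gives $\Kt$, and \eq{cll} gives $T$. Eqs.~(\ref{cplus})
and (\ref{contr}) involve independent combinations of $H$ and $W$, and so
give both. Finally \eq{cephi} gives $J_0$.

\section{Parameter counting}

The lepton sector has $4n'+3$ physical moduli and $3n'-3$ physical phases
\cite{BGJ}. The matrices $(Y_\nu,M)$ also contain $7n'$ real numbers: they
omit the three charged lepton masses, which are known, and include three
phases that can be absorbed in the lepton fields. We keep these phases on
both sides of the matching, and regard $\Phi$ and $\Phi_+$ as analytic maps on
the $7n'$-dimensional space of $(Y_\nu,M)$. Their components are counted in
Table~1. ``Almost every'' refers to Lebesgue measure on this space. In this
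section we prove the following.

\begin{quote}
{\bf (a)} {\it For $n'\le13$, the Jacobian of $\Phi$ has rank $7n'$ outside a
proper analytic subset. Almost every model shares its value of $\Phi$ with
only finitely many models having $n'$ singlets, and with none having fewer.}

{\bf (b)} {\it For $n'\ge14$, almost every model belongs to a family of
inequivalent models, with at least $7n'-96$ continuous parameters, whose
$d\le6$ Lagrangians agree up to terms of order $\kappa^2$.}
\end{quote}

\begin{table}[ht]
\begin{center}
Table 1: Effective Theory ($d\le6$, one loop)\\[2mm]
\begin{tabular}{|c|cc|}
\hline
Quantity & Obtained from & Real parameters\\
\hline
$C$ & $c^{d=5}$ & 12\\
$K$ & $c^{d=6}$ & 9\\
$\Kt$ & $c_{\ell d}$ & 9\\
$T$ & $c_{\ell\ell}$ & 45\\
$H$ & $c^+$ & 9\\
$J_0$ & $c_{e\phi}$ & 8\\
\hline
$\Phi$ & & 92\\
$\Tr J,\ \xi_1,\xi_2,\xi_3$ & & 4\\
\hline
$\Phi_+$ & & 96\\
\hline
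\end{tabular}
\end{center}
\end{table}

\subsection{Three or fewer, and fourteen or more, heavy neutrinos}

For $n'\le3$ the rank statement is the known tree-level result \cite{BGJ2}.
Write $K=\Theta\Theta^\dagger$ and $C=\Theta M\Theta^T$ with
$\Theta=Y_\nu M^{-1}$. If $\Theta$ has rank $n'$, then $\delta K=0$ implies
$\delta\Theta=\Theta\Omega$ with $\Omega$ anti-Hermitian. The condition
$\delta C=0$ becomes $\delta M+\Omega M+M\Omega^T=0$. For distinct masses its
only solution is $\Omega=\delta M=0$. For $n'=3$ the map to $(C,K)$ thus has
its maximal rank 21. Since $C$ and $K$ are sums over the singlets, it has
rank 21 at almost every point for every $n'\ge3$.

Now let $n'\ge14$. Near almost every point $\Phi_+$ has constant rank, at most
96. Its level set is then a manifold of dimension at least $7n'-96\ge2$.
Nearby points on it are inequivalent, because the masses are distinct and no
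continuous lepton rephasing preserves a generic $C$.

Along this manifold the coefficients (\ref{rest}) are constant at order
$\kappa$, while the renormalizable couplings, $c^{d=5}$ and $c^{d=6}$ vary by
${\cal O}(\kappa)$. The map $(g,Y_\nu,M)\mapsto(g,C,K)$ has a surjective
differential, so these variations can be cancelled by shifting the
high-energy parameters by ${\cal O}(\kappa)$. The shift changes \eq{rest}
only at order $\kappa^2$. This proves (b).

\subsection{Splitting the Jacobian}

It remains to treat $4\le n'\le13$. As is customary in dimension counts for
secant varieties, we bound the generic rank from below by specializing to a
convenient limit. The columns of the Jacobian can be taken to be the
derivatives with respect to $z_i$ and $\bar z_i$, together with
\begin{equation}
D_i=\frac{M_i}2\frac{\partial}{\partial M_i}+\frac{\partial}{\partial L_i}.
\end{equation}
Every minor is a polynomial in $z,\bar z,L$ with coefficients rational in $M$.

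Suppose a minor vanishes at all physical points. A polynomial that vanishes
whenever $\bar z=z^*$ vanishes for independent $z$ and $\bar z$. Continuing
$M_i$ around the origin shifts $L_i$ by $4\pi i$ and changes nothing else. So
the polynomial in $L$ vanishes on a full lattice of such shifts, and is zero.
We may therefore evaluate the Jacobian with $z_i,\bar z_i,M_i,L_i$ as
\emph{independent complex variables}. Also, finitely many minors which are
each non-zero somewhere are simultaneously non-zero at a generic point, so
different conditions may be checked at different points.

Write $n'=2m$ or $2m+1$, with $2\le m\le6$. Label the singlets
$1,\dots,m$ and $1',\dots,m'$, with an extra one labelled $0$ if $n'$ is odd.
For even $n'$, everything that carries the label $0$ is omitted. Substitute
\begin{equation}
\bar z_i=\epsilon\,w_i,\qquad z_{i'}=\epsilon\,w_{i'},\qquad
(z_0,\bar z_0)\to\sqrt\epsilon\,(z_0,\bar z_0).
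\end{equation}
Then $R$ is exactly proportional to $\epsilon$. Split $T$ into its parts
symmetric and antisymmetric in $\alpha,\gamma$. The symmetric part is
$-2G+{\cal O}(\epsilon^2)$. The antisymmetric part is proportional to
\begin{equation}
A_{\alpha\beta\gamma\delta}=\int dt\,
(R_{\alpha\beta}R_{\gamma\delta}-R_{\alpha\delta}R_{\gamma\beta}).
\end{equation}

Divide the rows into two groups. The first consists of $C$, $\bar C$,
$-\frac12$ times the symmetric part of $T$, and $J$ modulo the unit matrix.
It equals $F_0+\epsilon F_1+{\cal O}(\epsilon^2)$, where
\begin{align}
F_0&=\Big(\sum_iq_i,\ \ \sum_k\bar q_{k'},\ \
\sum_{i,k}h_{ik'}\,q_i\otimes\bar q_{k'},\ \
\sum_{i,k}j_{ik'}\,q_i\bar q_{k'}\Big),\\
F_1&=\Big(q_0,\ \ \bar q_0,\ \
\sum_kh_{0k'}\,q_0\otimes\bar q_{k'}+\sum_ih_{i0}\,q_i\otimes\bar q_0,\nonumber\\
&\hspace{3.5cm}\sum_kj_{0k'}\,q_0\bar q_{k'}+\sum_ij_{i0}\,q_i\bar q_0\Big),
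\end{align}
and from now on $i,k=1,\dots,m$. The second group is
$(K/\epsilon,\Kt/\epsilon,A/\epsilon^2,H/\epsilon^2)$, which does not depend
on $\epsilon$.

Divide the columns into three groups: $(z_i,\bar z_{i'},D_i,D_{i'})$, then
$(z_0,\bar z_0,D_0)$, then $(w_i,w_{i'})$. The Jacobian is
\begin{equation}
\begin{pmatrix}
\partial F_0+{\cal O}(\epsilon)&\epsilon\,\partial_0F_1+{\cal O}(\epsilon^2)&
{\cal O}(\epsilon^2)\\
{\cal O}(1)&{\cal O}(1)&{\cal M}_R
\end{pmatrix}.
\end{equation}
Multiply the second column group by $\epsilon^{-1}$, the third by
$\epsilon^{-3/2}$, and the second row group by $\epsilon^{3/2}$. As
$\epsilon\to0$ the matrix becomes block diagonal, with blocks
\[
{\cal M}_S=(\partial F_0,\ \partial_0F_1)\qquad\mbox{and}\qquad{\cal M}_R .
\]
It suffices to show that each block has independent columns. For $n'=13$
their sizes are $56\times55$ and $36\times36$.

\subsection{The block of the lepton-number conserving kernel}

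Take first $m=6$, and set $z_0=\bar z_0=0$. Let $\hat e_1,\hat e_2,\hat e_3$
be the flavor unit vectors, and choose
\[
(z_1,\dots,z_6)=(\hat e_1,\hat e_2,\hat e_3,\hat e_1,\hat e_2,\hat e_3),\qquad
(\bar z_{1'},\dots,\bar z_{6'})=(\hat e_3,\hat e_1,\hat e_2,\hat e_3,\hat e_1,\hat e_2).
\]
Let $w_1=\hat e_1/M_1$, $w_2=\hat e_2/M_2$, $w_{1'}=\hat e_3/M_{1'}$, and let
all other $w$ vanish. With $r_n=1/(t+x_n)$, the kernel is
$R/\epsilon={\rm diag}(r_1,r_2,r_{1'})$. Only the three ``background''
singlets $1,2,1'$ appear in it. The matrix ${\cal M}_R$ for $2\le m<6$ is
therefore a subset of the columns of the one for $m=6$, and only $m=6$ need
be considered.

Varying the $w$ changes the $(\alpha,\beta)$ entry of $R/\epsilon$ by
$\sum_{n\in I_{\alpha\beta}}\omega_{n,\alpha\beta}\,r_n$, with 36 independent
coefficients $\omega$. The set $I_{\alpha\beta}$ consists of the two unprimed
singlets with $z_i=\hat e_\alpha$ and the two primed ones with
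$\bar z_{i'}=\hat e_\beta$. Define the five-component vectors
\begin{equation}
u_n=\Big(\frac1{x_n},\frac{L_n}{x_n},f_{n1},f_{n2},f_{n1'}\Big),\qquad
U_{\alpha\beta}=\sum_{n\in I_{\alpha\beta}}\omega_{n,\alpha\beta}\,u_n,
\end{equation}
and label their components $K,L,1,2,3$. Omitting the powers of $\epsilon$,
\begin{equation}
\delta K_{\alpha\beta}=U^K_{\alpha\beta},\qquad
\delta\Kt_{\alpha\beta}=U^L_{\alpha\beta},\qquad
\delta H_{\alpha\beta}=U^\alpha_{\alpha\beta}+U^\beta_{\alpha\beta},
\end{equation}
and, for distinct $\alpha,\beta,\gamma$ and with no summation,
\begin{equation}
\delta A_{\alpha\beta\gamma\gamma}=U^\gamma_{\alpha\beta},\qquad
\delta A_{\alpha\alpha\beta\beta}=U^\beta_{\alpha\alpha}+U^\alpha_{\beta\beta}.
\end{equation}
Thus ${\cal M}_R$ splits into six $4\times4$ blocks, one for each
$\alpha\ne\beta$, and one $12\times12$ block for the diagonal entries.

For a singlet $n$ outside the background, $u_n$ spans $\mathbb C^5$ as $x_n$
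and $L_n$ vary. Indeed, the coefficients of $L_n$ in the last four components
have poles at four different values of $x_n$, and the first component is
non-zero and independent of $L_n$. In any one block, the variables of such a
singlet enter at most one column, and the determinant is linear in that
column. To show that a determinant does not vanish identically, we may
therefore replace these $u_n$ by arbitrary vectors.

In a $4\times4$ block the rows are four independent linear forms on
$\mathbb C^5$. At most two columns belong to background singlets, and their
$(K,L)$ components are independent when the two logarithms differ. The other
columns can be chosen to complete a basis.

In the $12\times12$ block each $I_{\alpha\alpha}$ contains exactly one
background singlet. Replace its other three vectors by the unit vectors along
$L$, $\alpha$ and $\alpha+1$ (mod 3). The condition $\delta K=0$ sets the
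three background coefficients to zero. Then $\delta\Kt=0$, $\delta H=0$ and
$\delta A=0$ each set three more to zero. Hence ${\cal M}_R$ has independent
columns.

\subsection{The block of the lepton-number violating kernel}

\paragraph{Choice of vectors.}
Take $z_i=\sqrt{s_i}\,\zeta_i$ and $\bar z_{i'}=\sqrt{\bar s_i}\,V\bar\zeta_i$,
where $s_i,\bar s_i$ are generic numbers, $V$ is a generic $3\times3$ matrix,
and
\begin{align}
(\zeta_1,\dots,\zeta_6)&=(\hat e_1-\hat e_2,\ \hat e_1-\hat e_3,\
\hat e_2-\hat e_3,\ \hat e_1,\ \hat e_2,\ \hat e_3),\nonumber\\
(\bar\zeta_1,\dots,\bar\zeta_6)&=(\hat e_1-\hat e_2,\ \hat e_3,\
\hat e_1-\hat e_3,\ \hat e_2-\hat e_3,\ \hat e_2,\ \hat e_1).
\end{align}
The matrices $Q_i=\zeta_i\zeta_i^T$ form a basis of the symmetric matrices,
and so do $\bar Q_i=V\bar\zeta_i\bar\zeta_i^TV^T$. In each list, four triples
of vectors sum to zero with suitable signs:
\begin{equation}
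\zeta:\ \ 123,\ 145,\ 246,\ 356;\qquad\quad
\bar\zeta:\ \ 134,\ 156,\ 236,\ 245.
\label{triples}
\end{equation}
If $\{i,j,k\}$ is a $\zeta$ triple, one of $\zeta_j\pm\zeta_k$ equals
$\pm\zeta_i$. So $Q_j-Q_k$ is a first-order variation of $Q_i$. As the three
variations of $z_i$ we use the rescaling $E_i$, defined by $E_iq_i=q_i$, and
the two variations $\delta q_i=Q_j-Q_k$ from the triples that contain $i$.
For $\bar z_{i'}$ we use in the same way $\bar E_i$ and the $\bar\zeta$
triples. Any of the four variations of the pair $(i,i')$ that come from
triples is denoted by $\delta_i$.

\paragraph{The limit of coincident masses.}
For two different singlets $n,p$, \eq{fhj} gives
\begin{equation}
\begin{gathered}
a_{np}\equiv D_nh_{np}=-\frac{x_p}{x_n-x_p}+\frac{x_nx_p(L_n-L_p)}{(x_n-x_p)^2},\\
b_{np}\equiv D_ph_{np}=1-a_{np},\qquad (D_n+D_p)\,j_{np}=0 .
\end{gathered}
\end{equation}
Put $x_{i'}=x_i(1-\Delta)$ and let $\Delta\to0$. The $x_i$ are kept distinct,
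and $\lambda_i=L_i-L_{i'}$ is kept fixed and non-zero, which is allowed
because the $L$ are independent variables. The only singular functions are
\begin{align}
h_{ii'}&=-\frac{\lambda_i}\Delta+L_i, &
D_{i'}h_{ii'}&=-\frac{\lambda_i}{\Delta^2}+\frac{1+\lambda_i}\Delta,\nonumber\\
j_{ii'}&=-\frac{2\lambda_i}{\Delta^2}+{\cal O}(\Delta^{-1}), &
D_{i'}j_{ii'}&=-\frac{4\lambda_i}{\Delta^3}+{\cal O}(\Delta^{-2}).
\label{sing}
\end{align}

The singular terms of $J$ multiply
\[
q_i\bar q_{i'}=s_i\bar s_i\,(\zeta_i^TV\bar\zeta_i)\,\zeta_i\bar\zeta_i^TV^T .
\]
The six matrices $\zeta_i\bar\zeta_i^T$ are independent: in a vanishing
combination, the entries $11,23,33,12,22,31$ remove in turn the terms
$i=1,3,2,4,5,6$. For generic $V$ the prefactors are non-zero and $(V^T)^{-1}$
lies outside their span. The $q_i\bar q_{i'}$ are then independent modulo
the unit matrix.

Let ${\cal J}_1$ be their span in the 8-dimensional space of matrices modulo
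${\bf 1}$, and ${\cal J}_2$ a complement. Multiply the $J$ rows along
${\cal J}_1$ by $\Delta^2$ and those along ${\cal J}_2$ by $\Delta$.
Recombine the columns as in Table~2, which is an invertible operation for
$\Delta\ne0$. By \eq{sing} every entry has a finite limit, shown in the
table, where
\begin{align}
\sigma_i&=q_i\otimes\bar q_{i'}+\sum_{k\ne i}
\big(a_{ik'}\,q_i\otimes\bar q_{k'}+b_{ki'}\,q_k\otimes\bar q_{i'}\big),\\
\sigma_0&=\sum_k\big(a_{0k'}\,q_0\otimes\bar q_{k'}+b_{k0}\,q_k\otimes\bar q_0\big).
\end{align}

\begin{table}[ht]
\begin{center}
Table 2: Limiting Columns of ${\cal M}_S$\\[2mm]
{\small
\begin{tabular}{|cc|cccc|}
\hline
Type & Column & ${\cal J}_1$ & $(C,\bar C)$ & $G$ & ${\cal J}_2$\\
\hline
1 & $\Delta D_{i'}-E_i$ & $-2\lambda_iq_i\bar q_{i'}$ & $(-q_i,0)$ & $*$ & 0\\
2 & $E_i-\bar E_i$ & 0 & $(q_i,-\bar q_{i'})$ & $*$ & 0\\
3 & $\delta z_0,\ \delta\bar z_0$ & 0 & $(\delta q_0,\delta\bar q_0)$ & $*$ & 0\\
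4 & $\Delta\,\delta_i$ & 0 & 0 & $-\lambda_i\delta_i(q_i\otimes\bar q_{i'})$ &
$-2\lambda_i\delta_i(q_i\bar q_{i'})$\\
5 & $\Delta^2D_{i'}$ & 0 & 0 & $-\lambda_i\,q_i\otimes\bar q_{i'}$ & 0\\
6 & $D_i+D_{i'}$ & 0 & 0 & $\sigma_i$ & 0\\
7 & $D_0$ & 0 & 0 & $\sigma_0$ & 0\\
\hline
\end{tabular}\\[1mm]
A star is a finite entry that is not needed. The last entries are projected
on ${\cal J}_2$.}
\end{center}
\end{table}

Suppose a linear combination of the limiting columns vanishes. We show that
all its coefficients are zero. For type 1 this follows at once from the
${\cal J}_1$ rows.

\paragraph{Types 2 and 3.}
Let $\eta_i$ be the coefficients of type 2, with $\eta_i=0$ for $i>m$. The
$(C,\bar C)$ rows require that $\sum\eta_is_iQ_i$ be a variation of $q_0$,
and $\sum\eta_i\bar s_i\bar Q_i$ a variation of $\bar q_0$. It is enough to
check one point, $z_0=\zeta_1$ and $\bar z_0=V\bar\zeta_2$. There the
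variations are spanned by $\{Q_1,Q_2-Q_3,Q_4-Q_5\}$ and by
$\{\bar Q_2,\bar Q_3-\bar Q_6,\bar Q_4-\bar Q_5\}$, so
\begin{align*}
\eta_6&=0,& \eta_2s_2+\eta_3s_3&=0,& \eta_4s_4+\eta_5s_5&=0,\\
\eta_1&=0,& \eta_3\bar s_3+\eta_6\bar s_6&=0,& \eta_4\bar s_4+\eta_5\bar s_5&=0 .
\end{align*}
For $s_4\bar s_5\ne s_5\bar s_4$ all the $\eta_i$ vanish. Then
$\delta q_0=\delta\bar q_0=0$, and so $\delta z_0=\delta\bar z_0=0$.

\paragraph{Types 4, 5 and 6.}
We show that their $G$ entries are independent. Write $(ik)$ for the basis
element $Q_i\otimes\bar Q_k$, and take first $m=6$. Up to non-zero factors,
type 5 gives the six $(ii)$. Type 4 gives the 24 differences $(ji)-(ki)$ for
$\zeta$ triples $\{i,j,k\}$ and $(ij)-(ik)$ for $\bar\zeta$ triples. Draw each
difference as an edge between two of the 30 off-diagonal elements. By
\eq{triples} the edges form six disjoint paths,
\begin{align*}
\Pi_1&:\ 12,\,32,\,36,\,56,\,51,\,41,\,43; & \Pi_2&:\ 21,\,31,\,34;\\
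\Pi_3&:\ 46,\,26,\,23,\,13,\,14,\,54,\,52; & \Pi_4&:\ 64,\,24,\,25;\\
\Pi_5&:\ 53,\,63,\,62,\,42,\,45,\,15,\,16; & \Pi_6&:\ 35,\,65,\,61.
\end{align*}
There is no cycle, so these $6+24$ entries are independent, and so is the
subset present for $m<6$. In the quotient by all 30 of them, the elements of
each path are identified, and $\Pi_1,\dots,\Pi_6$ form a basis.

It now suffices to show that $\sigma_1,\dots,\sigma_m$ are independent in this
quotient. Their components are polynomials in $s,\bar s$, so we may test them at
\begin{gather*}
s_1=s_2=\bar s_1=\bar s_2=1,\qquad s_3=s_4=s_5=\bar s_6=0,\\
\bar s_3=\bar s_4=\bar s_5=s_6=\tau\to0 .
\end{gather*}
The result is
\begin{align*}
\sigma_1&\to a_{12'}\Pi_1+b_{21'}\Pi_2, &
\sigma_2&\to b_{12'}\Pi_1+a_{21'}\Pi_2,\\
\sigma_3/\tau&\to(b_{13'}+b_{23'})\Pi_3, &
\sigma_4/\tau&\to b_{14'}\Pi_3+b_{24'}\Pi_4,\\
\sigma_5/\tau&\to b_{25'}\Pi_4+b_{15'}\Pi_5, &
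\sigma_6/\tau&\to a_{62'}\Pi_5+a_{61'}\Pi_6,
\end{align*}
of which only the first $m$ are present. The first two have determinant
\[
a_{12'}+a_{21'}-1=\frac{x_1x_2(\lambda_1+\lambda_2)}{(x_1-x_2)^2}.
\]
The other four form a triangular system whose diagonal entries are
non-constant linear functions of the $L$. The $\sigma_i$ are therefore
generically independent. This finishes the argument for even $n'$.

\paragraph{Type 7.}
Since the $G$ entries of types 4--6 are independent, there is a linear map
$\Lambda$ on their span which sends each of them to the corresponding
${\cal J}_2$ entry. The last column depends on the others only if
$\sigma_0\in\ker\Lambda$. The subspace $\ker\Lambda$ does not involve the
variables of the singlet $0$.

Let these variables vary. The functions $a_{0k'}$ have double poles at
different values of $x_0$, so they are linearly independent, and the same
holds for the $b_{k0}$. The matrices $q_0$ and $\bar q_0$ vary independently,
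and each spans all symmetric matrices. The values of $\sigma_0$ therefore span
a space that contains the $G$ entry of every column of type 4. If $\sigma_0$
always lay in $\ker\Lambda$, all the ${\cal J}_2$ entries of type 4 would vanish.

This is impossible. The matrices $q_i\bar q_{i'}$ and
$\delta_i(q_i\bar q_{i'})$ with $i=1,2$ span all matrices of the form
$\zeta_iu^T$ and $u\,(V\bar\zeta_i)^T$, with $u\in\mathbb C^3$. That space has
dimension 8, whereas the $q_i\bar q_{i'}$ with $i\le m$ and the unit matrix
span a space of dimension $m+1\le7$. Hence the last column is generically
independent of the rest, and ${\cal M}_S$ has independent columns. The
Jacobian of $\Phi$ has generic rank $7n'$ for all $n'\le13$.

For even $n'$ the $J$ rows can be dispensed with, because the $(C,\bar C)$
rows alone then eliminate types 1 and 2. The coefficient $c_{e\phi}$, which
is suppressed by $Y_e$, is thus not needed for $n'=4,6,8,10,12$.

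\subsection{Number of solutions, higher loops and RG running}

Let $n'\le13$, and let $Z$ be the set where the rank is less than $7n'$. It is
a proper analytic subset, and so has measure zero. It contains all models
with fewer singlets, since $M_i$ drops out when $y_i=0$. Because $\Phi$ is
locally Lipschitz, $\Phi(Z)$ has zero $7n'$-dimensional Hausdorff measure.
Outside $Z$ the map is locally bi-Lipschitz onto its image, so
$\Phi^{-1}(\Phi(Z))$ also has measure zero.

For a model outside this last set, every model with the same $\Phi$ is a point
of full rank, and hence an isolated solution. The solution set is defined by
polynomial equations and inequalities together with $x_i=\mu^2e^{L_i}$. By
Wilkie's theorem \cite{Wilkie}, every set definable in the real field with
the exponential function has finitely many connected components. The number
of solutions is therefore finite, which completes the proof of (a).

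Higher loops cannot lower the rank. Applied to the all-order coefficients, the
procedure at the end of Section~2 returns $(g,\Phi)+{\cal O}(\kappa)$. The
relevant minor is then a formal power series in $\kappa$ with non-zero leading
term. Running down to the electroweak scale does not lower the rank either,
since at this order in $1/M$ it is an invertible flow on the $d\le6$
couplings. Statement (b), on the other hand, is specific to one loop.

\section{Conclusions}

Operators with $d>6$ are not needed to go beyond three heavy neutrinos. At one
loop, the $d\le6$ Lagrangian contains all the parameters of a generic seesaw
model if and only if $n'\le13$. In that range it fixes the heavy masses and
Yukawa couplings, and with them the $CP$ asymmetries of leptogenesis, up to
finitely many possibilities.

We have not shown that the solution is unique, and the result makes no claim
about special sets of measure zero, such as models with exact texture zeros or
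exact lepton number. Whether two-loop coefficients resolve more singlets is
left open. Like its tree-level predecessor, the result concerns what is
possible in principle. For a high seesaw scale, the $d=6$ coefficients are far
below experimental reach.

\end{document}
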